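\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Questions}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfa}{\mathsf{ZFA}}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\hs}{\mathbf{HS}}
\DeclareMathOperator{\fs}{FS}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[The number of summands in choiceless Hindman's theorem]{The exact number of summands in Hindman's theorem in set theory without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

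\begin{abstract}
Brot, Cao and Fern\'andez-Bret\'on proved in $\zf$ that Hindman's theorem for the Boolean group $[X]^{<\omega}$ follows from its restriction to at most four summands. We show that three summands do not suffice, even when that restriction is assumed for all infinite sets and all finite numbers of colours, and we determine exactly which sets of lengths of sums do suffice. We also show that, as a choice principle, Ramsey's theorem gets strictly stronger with each increase of the exponent, and we complete the diagram of implications between the associated finiteness classes.
\end{abstract}

\maketitle

\section{Introduction}

Without the Axiom of Choice ($\ac$), a partition theorem that holds on $\omega$ may fail on other infinite sets. The sets on which it fails typically form a \textbf{finiteness class} in the sense of Herrlich~\cite{herrlich}: a class that is closed under subsets and bijective images, contains the finite sets, and omits $\omega$. We recall the classical examples. A set $X$ is \textbf{A-finite} if it is not a union of two disjoint infinite sets, \textbf{B-finite} if it has no infinite linearly orderable subset, \textbf{C-finite} if it does not map onto $\omega$, \textbf{D-finite} if $\omega$ does not inject into it, and \textbf{E-finite} if none of its proper subsets maps onto it. An infinite A-finite set is called \textbf{amorphous}.

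Brot, Cao and Fern\'andez-Bret\'on~\cite{bcf} introduced the classes that come from the theorems of Ramsey and Hindman. We state their definitions with two additional parameters. Throughout, $\mathbb N=\{1,2,\ldots\}$, and $[X]^{<\omega}$ is regarded as a group under symmetric difference. For $Y\subseteq[X]^{<\omega}$ and $S\subseteq\mathbb N$ we write
\[
\fs_S(Y)=\Big\{\sum_{y\in F}y\ \Big|\ F\in[Y]^{<\omega}\text{ and }|F|\in S\Big\}.
\]

\begin{definition}
Let $X$ be a set, let $n,r\geq2$, and let $\varnothing\neq S\subseteq\mathbb N$.
\begin{enumerate}
\item $X$ is \textbf{$\RR^n(r)$-infinite} if for every $c:[X]^n\longrightarrow r$ there is an infinite $Y\subseteq X$ with $[Y]^n$ monochromatic.
\item $X$ is \textbf{$\HH_S(r)$-infinite} if for every $c:[X]^{<\omega}\longrightarrow r$ there is an infinite $Y\subseteq[X]^{<\omega}$ with $\fs_S(Y)$ monochromatic.
\item $X$ is \textbf{H-infinite} if for every $c:[X]^{<\omega}\longrightarrow 2$ there is an infinite, pairwise disjoint $Y\subseteq[X]^{<\omega}$ with $\fs_{\mathbb N}(Y)$ monochromatic.
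\end{enumerate}
In each case ``finite'' is the negation of ``infinite''. A numerical subscript $n$ stands for $S=\{1,\ldots,n\}$, and $r$ is omitted when it equals $2$. The principles $\RT^n$, $\HT_S(r)$ and $\HT$ assert that every infinite set is $\RR^n$-infinite, $\HH_S(r)$-infinite and H-infinite, respectively.
\end{definition}

The central result of~\cite{bcf} includes the following equivalence.

\begin{theorem}[{\cite[Theorem 3.2]{bcf}}]\label{four}
In $\zf$, a set $X$ is H-finite if and only if $[X]^{<\omega}$ is D-finite, if and only if $X$ is $\HH_4$-finite.
\end{theorem}

The same paper shows that $4$ cannot be replaced by $2$, and its first open question is whether it can be replaced by $3$. Later, Fern\'andez-Bret\'on~\cite{fb} located $\HT$, and a weaker Boolean form of it, among the classical choice principles, and Tachtsis~\cite{tachtsis} found further equivalents of $\HT$. Venkataramani~\cite{venk} answered the fifth question of~\cite{bcf} by showing that Gowers's theorem also yields the class of H-finite sets. To our knowledge, the case of three summands has remained open. We settle it, together with every other restriction on the lengths of the sums. All consistency statements are relative to the consistency of $\zf$.

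Call a nonempty set $S\subseteq\mathbb N$ \textbf{thin} if it is finite and contains at most one even number.

\begin{theorem}\label{main}\hfill
\begin{enumerate}
\item In $\zf$, if $S\neq\varnothing$ is not thin and $r\geq 2$, then a set is $\HH_S(r)$-finite if and only if it is H-finite.
\item It is consistent with $\zf$ that $\HT$ fails while $\HT_S(r)$ holds for every thin $S$ and every $r$. One may require in addition either that there is an amorphous set, or that $\RT^n$ holds for every $n$.
\end{enumerate}
\end{theorem}

Since $\{1,2,3\}$ is thin, the number $4$ in Theorem~\ref{four} is optimal. The question in~\cite{bcf} asks only for one H-finite, $\HH_3$-infinite set, whereas in our models \emph{every} infinite set is $\HH_3$-infinite.

Our second theorem concerns the other two parameters. Forster and Truss~\cite[Lemma 2.2 and Theorem 2.3]{ft} proved that $\RT^{n+1}$ implies $\RT^n$, and that the number of colours does not affect these principles; neither does it affect $\HT$~\cite[Proposition 2.1]{fb}. A single set that is $\RR^n$-infinite and $\RR^{n+1}$-finite is constructed in~\cite[Section 4.3]{bcf}, but we know of no earlier separation of the principles $\RT^n$ themselves.

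\begin{theorem}\label{second}
Let $n,r\geq2$. None of the following statements is provable in $\zf$:
\begin{enumerate}
\item $\HT_3(r)$ implies $\HT_3(r+1)$;
\item $\RT^n$ implies $\RT^{n+1}$;
\item every $\RR^n(r)$-infinite set is $\RR^n(r+1)$-infinite;
\item every $\HH_2(r)$-infinite set is $\HH_2(r+1)$-infinite.
\end{enumerate}
\end{theorem}

Thus the number of colours matters for $\RR^n$, $\HH_2$ and $\HH_3$, but not for H, which answers the fourth question of~\cite{bcf}. The second and third questions have short positive answers, given in Section~\ref{sec:ramsey}. Section~\ref{sec:hindman} proves the first part of Theorem~\ref{main}. Section~\ref{sec:independence} contains the independence proofs, and ends by showing that Figure~\ref{fig} displays all provable implications between the classes of~\cite{bcf}. Section~\ref{sec:questions} lists some remaining questions.

\section{Exponents in Ramsey finiteness}\label{sec:ramsey}

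The following elementary observation is the analogue, for a single set, of the implication of Forster and Truss quoted above. For linearly orderable sets and two colours it is~\cite[Proposition 2.2]{bcf}.

\begin{proposition}\label{stepdown}
In $\zf$, every $\RR^{n+1}$-infinite set is $\RR^n(r)$-infinite for all $r$.
\end{proposition}

\begin{proof}
Given $c:[X]^n\longrightarrow r$, define $d:[X]^{n+1}\longrightarrow2$ by letting $d(x)=1$ if and only if $c$ is constant on $[x]^n$. Let $Y\subseteq X$ be infinite with $d$ constant on $[Y]^{n+1}$. The finite Ramsey theorem, applied to a large finite subset of $Y$, shows that the constant value is $1$. Hence two members of $[Y]^n$ that share $n-1$ elements have the same $c$-colour. Any two members of $[Y]^n$ are joined by a finite chain of such steps.
\end{proof}

Every $\RR^2(r)$-infinite set is $\HH_2(r)$-infinite, by the argument of~\cite[Theorem 3.8]{bcf}: if $[Z]^2$ is monochromatic and $z_0\in Z$, use the family $\{\{z_0,z\}\mid z\in Z\setminus\{z_0\}\}$. We obtain the answers to~\cite[Questions 5.1 (2) and (3)]{bcf}.

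\begin{corollary}\label{chain}
In $\zf$, if $2\leq n<m$, then $\HH_2$-finite implies $\RR^n$-finite, and $\RR^n$-finite implies $\RR^m$-finite.
\end{corollary}

\section{Lengths of sums in Hindman finiteness}\label{sec:hindman}

A \textbf{sunflower} is a family of sets $\rho\cup q_i$, where the root $\rho$ and the nonempty petals $q_i$ are pairwise disjoint. Suppose that the root has $a$ elements and each petal has $k$. The root survives in a sum of $j$ distinct members exactly when $j$ is odd. So, given enough petals, the sums with length in $S$ have precisely the cardinalities in
\[
P_S(a,k)=\{a+jk\mid j\in S\text{ is odd}\}\cup\{jk\mid j\in S\text{ is even}\}.
\]
In this notation it is always understood that $a\geq0$ and $k\geq1$.

\begin{lemma}\label{arithmetic}
Let $\varnothing\neq S\subseteq\mathbb N$. If $S$ is thin, then every finite colouring of $\omega$ has a monochromatic set of the form $P_S(a,k)$. If $S$ is not thin, then some $g:\omega\longrightarrow2$ has none.
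\end{lemma}

\begin{proof}
Brauer's strengthening of van der Waerden's theorem (see~\cite[Section 3.1]{grs}) states that, for all $\ell,e\in\mathbb N$, every finite colouring of $\mathbb N$ has a monochromatic set $\{a,a+k,\ldots,a+\ell k\}\cup\{ek\}$ with $a,k\in\mathbb N$. If $S$ is thin, apply it with $\ell=\max S$ and with $e$ the even member of $S$, or $e=1$ if there is none.

If $S$ has even members $e<e'$, put $g(x)=\lfloor\log_{e'/e}x\rfloor\bmod2$ for $x\geq1$. Then $g(ek)\neq g(e'k)$ for all $k$. If $S$ is infinite, then the $P_S(a,k)$ are countably many infinite sets. Go through them in order, each time giving different colours to the two least members not yet coloured, and give colour $0$ to the numbers left at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Suppose that $X$ is H-infinite, so that $[X]^{<\omega}$ is D-infinite. We argue as in~\cite{bcf}. Take an injective sequence of finite subsets of $X$, remove from each term the union of the earlier ones, and discard the empty results. This gives pairwise disjoint nonempty finite sets $x_i$, $i<\omega$. The map $u\longmapsto\bigcup_{i\in u}x_i$ embeds the group $[\omega]^{<\omega}$ into $[X]^{<\omega}$. Hindman's finite unions theorem on $\omega$~\cite{hindman}, which holds in $\zf$ for any finite number of colours, now shows that $X$ is $\HH_S(r)$-infinite. Note that this direction works for every $S$, and also in the presence of atoms.

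Now suppose that $[X]^{<\omega}$ is D-finite. Take $g$ from Lemma~\ref{arithmetic}, put $c(x)=g(|x|)$, and let $Y\subseteq[X]^{<\omega}$ be infinite. Some $Y\cap[X]^m$ is infinite. Otherwise the sets $\bigcup(Y\cap[X]^m)$, $m<\omega$, would be finite and of unbounded size, and would yield an injective sequence in $[X]^{<\omega}$.

The sunflower lemma of Erd\H{o}s and Rado~\cite{er} says that every sufficiently large finite family of $m$-element sets contains a sunflower with a prescribed number of petals. So $Y\cap[X]^m$ contains arbitrarily large finite sunflowers. Their petals have size at most $m$, and hence a single petal size $k$ occurs for arbitrarily large ones. Every member of $P_S(m-k,k)$ is then the cardinality of a member of $\fs_S(Y)$, so $\fs_S(Y)$ is not monochromatic.
\end{proof}

Figure~\ref{fig} adds Corollary~\ref{chain} to the implications recorded in~\cite{bcf}.

\begin{figure}[ht]
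\centerline{\xymatrix{
 & & \text{Finite} \ar@{=>}[dl] \ar@{=>}[d] & \\
 & \text{A-finite} \ar@{=>}[ddl] \ar@{=>}[d] & \HH_2\text{-finite} \ar@{=>}[d] \ar@{=>}[r] & \RR^2\text{-finite} \ar@{=>}[d] \\
 & \text{C-finite} \ar@{=>}[d] \ar@{=>}[dr] & \HH_3\text{-finite} \ar@{=>}[d] & \RR^3\text{-finite} \ar@{=>}[d] \\
\text{B-finite} \ar@{=>}[drr] & \text{E-finite} \ar@{=>}[dr] & \text{H-finite} \ar@{=>}[d] & \cdots \ar@{=>}[dl] \\
 & & \text{D-finite} &
}}
\caption{The $\zf$ implications between the finiteness classes, for two colours.}
\label{fig}
\end{figure}

\section{Independence results}\label{sec:independence}

We use permutation models as presented in~\cite[Chapter 4]{jech}. We start in $\zfa+\ac$ with a countably infinite set $A$ of atoms, a group of permutations of $A$, and a normal filter of subgroups containing the stabilizer of each atom. A set is symmetric if its stabilizer lies in the filter, and the class $\hs$ of hereditarily symmetric sets is a model of $\zfa$. For a group $G$ and a finite $F\subseteq A$, we write $G(F)$ for the pointwise stabilizer of $F$ in $G$. To say that a group fixes a set $x$ means that $\pi(x)=x$ for all of its members $\pi$.

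To pass to $\zf$ we use Pincus's transfer theorem~\cite[Metatheorem 2A6]{pincus}, in the following form from~\cite[Section 3.1]{fb}. Consider finiteness classes for which the membership of $X$ is boundable, that is, decided within $\wp^\alpha(X)$ for a fixed, absolutely definable ordinal $\alpha$. \emph{If a finite conjunction of equalities and inequalities between such classes holds in a permutation model, then it is consistent with $\zf$.} All the classes used below are of this type. So are the class of sets that are $\HH_S(r)$-finite for some thin $S$ and some $r$, and the class of sets that are $\RR^n$-finite for some $n$. The existence of a set in one such class and not in another also transfers, by the Jech--Sochor theorem~\cite[Theorem 6.1]{jech}. It therefore suffices to construct permutation models.

\subsection{Models built from towers of partitions}

It was observed in~\cite[Proposition 4.15]{bcf}, using Schur's theorem, that infinite sunflowers with petals of every size take care of three summands for colourings that depend only on cardinality. In the model used there, however, a colouring can refer to the structure that produces the sunflowers, and the set of atoms is $\HH_3$-finite. We avoid this by letting each set in the model depend on only finitely many of an infinite sequence of partitions. Later partitions then provide sunflowers that the colouring cannot detect.

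A permutation is \textbf{finitary} if it moves only finitely many atoms.

\begin{definition}
A \textbf{tower} consists, for each $n<\omega$, of a partition of $A$ into finite sets called \textbf{$n$-blocks}, a partition of the set of $n$-blocks into infinite classes called \textbf{$n$-kinds}, and a group $G_n$ of finitary permutations of $A$, such that:
\begin{enumerate}
\item[(T1)] $G_{n+1}\leq G_n$;
\item[(T2)] each member of $G_n$ maps each $n$-block onto an $n$-block of the same kind;
\item[(T3)] any two distinct $n$-blocks of the same kind are interchanged by some member of $G_n$ that moves no other atoms (we call it a \textbf{swap});
\item[(T4)] for each $n$-kind $\mathcal B$ there is an $(n+1)$-kind whose blocks are unions of members of $\mathcal B$.
\end{enumerate}
The \textbf{model of the tower} is the class $\hs$ determined by $G_0$ and the filter generated by the groups $G_n(F)$, for $n<\omega$ and finite $F\subseteq A$.
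\end{definition}

This filter is normal. Indeed, if $E$ is the set of atoms moved by $\pi\in G_0$, then every member of $G_n(F\cup E)$ commutes with $\pi$, so
\begin{equation}\label{normal}
G_n(F\cup E)\leq\pi G_n(F)\pi^{-1}.
\end{equation}
Every kind belongs to the model, by (T2).

\begin{proposition}\label{hfinite}
In the model of any tower, $A$ is H-finite. In particular, $\HT$ fails.
\end{proposition}

\begin{proof}
Suppose that $G_n(F)$ fixes an injective $\omega$-sequence in $[A]^{<\omega}$, and hence each of its terms. We may assume that $F$ is a union of $n$-blocks. Some term $x$ is not contained in $F$, and so meets an $n$-block $b$ disjoint from $F$. A swap of $b$ with a block of its kind disjoint from $x\cup F$ lies in $G_n(F)$ and moves $x$, a contradiction.
\end{proof}

The next lemma gives us control over arbitrary sets in the model. It adapts the method by which Blass~\cite{blass} proved Ramsey's theorem in the first Fraenkel model. Call a tower \textbf{rigid} if, for all $n$, a member of $G_n$ that maps an $n$-block onto itself must fix it pointwise.

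\begin{lemma}\label{trichotomy}
Let $Z$ be an infinite set in the model of a tower. At least one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ is D-infinite in the model.
\item[(b)] Some $G_m(F)$ fixes $Z$ and has only finite orbits on $Z$.
\item[(c)] The model contains a family $\langle W_b\mid b\in\mathcal B'\rangle$ of pairwise disjoint nonempty finite subsets of $Z$, indexed by a cofinite subset $\mathcal B'$ of some kind $\mathcal B$. If the tower is rigid, the $W_b$ are singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_m(F)$ fix $Z$, and suppose that (a) and (b) fail. Then some $z\in Z$ has an infinite orbit $O\subseteq Z$ under $G_m(F)$. Choose $n\geq m$ and a finite union of $n$-blocks $E_0\supseteq F$ such that $G_n(E_0)$ fixes $z$. If this group fixed every member of $O$, then any injective sequence in $O$ would lie in the model, giving (a). So some $w\in O$ is not fixed by $G_n(E_0)$.

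By~\eqref{normal}, $w$ is fixed by $G_n(E_1)$ for some finite $E_1\supseteq E_0$, \emph{with the same $n$}. Add to $E_0$, one at a time, the $n$-blocks that meet $E_1$. At some step we find a finite union of $n$-blocks $E\supseteq E_0$ and an $n$-block $b_0$ disjoint from $E$ such that $G_n(E\cup b_0)$ fixes $w$, while $L=G_n(E)$ does not.

Let $\mathcal B$ be the kind of $b_0$, and let $\mathcal B'$ consist of its blocks disjoint from $E$. For $b\in\mathcal B'$ put
\[
W_b=\{\pi(w)\mid\pi\in L\text{ and }\pi[b_0]=b\}.
\]
This is a subset of $Z$ because $L\leq G_m(F)$, and it is nonempty by (T3). For $\pi\in L$, the value $\pi(w)$ depends only on $\pi\upharpoonright b_0$. Hence $W_b$ is finite, and is a singleton if the tower is rigid. We have $\sigma(W_b)=W_{\sigma[b]}$ for $\sigma\in L$, so the family belongs to the model. Also, by conjugation, $G_n(E\cup b)$ fixes each member of $W_b$.

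Suppose that $u\in W_b\cap W_{b'}$ with $b\neq b'$. Given $\pi\in L$, choose $b''\in\mathcal B'\setminus\{b,b'\}$ on which $\pi$ is the identity, and let $\sigma$ be a swap of $b'$ and $b''$. Since $\sigma\in G_n(E\cup b)$, we get $u=\sigma(u)\in W_{b''}$. Since $\pi\in G_n(E\cup b'')$, it follows that $\pi(u)=u$. Thus $L$ fixes $u$. But $u$ is in the $L$-orbit of $w$, which $L$ does not fix. This contradiction shows that the $W_b$ are pairwise disjoint.
\end{proof}

For a kind $\mathcal C$, let $\Sigma(\mathcal C)$ be the set of $k\in\mathbb N$ such that the model contains an infinite, pairwise disjoint family of $k$-element subsets of $\mathcal C$.

\begin{proposition}\label{criterion}
Fix $S$, $r$ and a tower. Suppose that for every kind $\mathcal C$ and every $g:\omega\longrightarrow r$ there is a $g$-monochromatic set $P_S(a,k)$ with $k\in\Sigma(\mathcal C)$. Then the model of the tower satisfies $\HT_S(r)$.
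\end{proposition}

\begin{proof}
Let $Z$ be infinite and let $c:[Z]^{<\omega}\longrightarrow r$, both in the model, and apply Lemma~\ref{trichotomy}. In cases (a) and (b), $[Z]^{<\omega}$ is D-infinite in the model; in case (b) this is because any sequence of distinct orbits is fixed by $G_m(F)$. The first paragraph of the proof of Theorem~\ref{main} (1) then gives what we need.

Assume (c), where $\mathcal B$ is an $n$-kind. Choose $m\geq n$ and a finite $F\supseteq\bigcup(\mathcal B\setminus\mathcal B')$ such that $G_m(F)$ fixes both $c$ and $\langle W_b\mid b\in\mathcal B'\rangle$. By (T4) there is an $m$-kind $\mathcal C$ whose blocks are unions of members of $\mathcal B$. Let $\mathcal C'$ be the cofinite subset of $\mathcal C$ consisting of the blocks disjoint from $F$, and define $\varphi:[\mathcal C']^{<\omega}\longrightarrow[Z]^{<\omega}$ by
\[
\varphi(u)=\bigcup\Big\{W_b\ \Big|\ b\in\mathcal B'\text{ and }b\subseteq\bigcup u\Big\}.
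\]
Since the $W_b$ are disjoint and nonempty, $\varphi$ is an injective group homomorphism. It commutes with the action of $G_m(F)$, so it belongs to the model. By (T3), $G_m(F)$ is transitive on $[\mathcal C']^j$ for every $j$. As this group fixes $c$, there is a $g:\omega\longrightarrow r$ with
\[
c(\varphi(u))=g(|u|)\qquad\text{for all }u\in[\mathcal C']^{<\omega}.
\]

Take a $g$-monochromatic $P_S(a,k)$ and a family $\mathcal Q$ witnessing that $k\in\Sigma(\mathcal C)$. Fix $\rho\in[\mathcal C']^a$, and remove from $\mathcal Q$ the finitely many members that meet $\rho\cup(\mathcal C\setminus\mathcal C')$. Then $Y=\{\varphi(\rho\cup q)\mid q\in\mathcal Q\}$ is an infinite set in the model. Every member of $\fs_S(Y)$ has the form $\varphi(u)$ with $|u|\in P_S(a,k)$, so $\fs_S(Y)$ is monochromatic.
\end{proof}

\subsection{The coset model and the interval model}

We now consider two towers, each with a single $n$-kind for every $n$.

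\begin{definition}\hfill
\begin{enumerate}
\item Identify $A$ with $\mathbb Q/\mathbb Z$, and let $C_d$ be its subgroup of order $d$. The $n$-blocks are the cosets of $C_{n!}$, and $G_n$ consists of the finitary permutations that commute with translation by each member of $C_{n!}$. This gives the \textbf{coset model}.
\item Identify $A$ with $\omega$. The $n$-blocks are the intervals $[i\cdot n!,(i+1)\cdot n!)$, and $G_n$ consists of the finitary permutations that map each $n$-block increasingly onto an $n$-block. This gives the \textbf{interval model}.
\end{enumerate}
\end{definition}

In both cases (T1), (T2) and (T4) are immediate. For (T3), in the first case we interchange $x+t$ and $y+t$ for all $t\in C_{n!}$, where $x,y$ are any representatives of the two cosets. In the second case we use the increasing bijection between the two intervals. The second tower is rigid.

\begin{proposition}\label{thinholds}
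The coset model and the interval model satisfy $\HT_S(r)$ for all thin $S$ and all $r$. In the coset model, $A$ is amorphous.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the $n$-kind and let $k\in\mathbb N$. The cosets of $C_{k\cdot n!}$ in the first model, and the intervals $[ik\cdot n!,(i+1)k\cdot n!)$ in the second, divide $\mathcal C$ into $k$-element sets. This partition of $\mathcal C$ is fixed by $G_m$ whenever $m\geq n$ and $k\cdot n!$ divides $m!$. So $\Sigma(\mathcal C)=\mathbb N$, and Lemma~\ref{arithmetic} and Proposition~\ref{criterion} apply.

In the coset model, let $F$ be a finite union of $n$-blocks. The swaps described above show that $G_n(F)$ is transitive on $A\setminus F$. So a subset of $A$ fixed by $G_n(F)$ either is contained in $F$ or contains $A\setminus F$.
\end{proof}

\begin{proposition}\label{ramseyholds}
The interval model satisfies $\RT^d$ for every $d\geq 2$.
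\end{proposition}

\begin{proof}
Let $Z$ be infinite and let $c:[Z]^d\longrightarrow2$, both in the model, and apply Lemma~\ref{trichotomy}. In case (a), use Ramsey's theorem on $\omega$.

In case (b), enlarge $F$ to a union of $(m+2)$-blocks. Then $G_m(F)$ is the finitary symmetric group on the $m$-blocks outside $F$. Its alternating subgroup is infinite and simple, so it acts trivially on each finite orbit, and hence on $Z$. The group $G_{m+2}(F)$ is generated by swaps of $(m+2)$-blocks. Each of these is a product of $(m+1)(m+2)$ swaps of $m$-blocks, which is an even number. Thus $G_{m+2}(F)$ fixes every member of $Z$, and we are in case (a).

In case (c), $\mathcal B$ is the $n$-kind for some $n$, and $W_b=\{w_b\}$. Choose $m\geq n$ and a finite $F\supseteq\bigcup(\mathcal B\setminus\mathcal B')$ such that $G_m(F)$ fixes $c$ and the map $b\longmapsto w_b$. Let $Y$ be the set of all $w_b$ such that $b$ is the first $n$-block in an $m$-block disjoint from $F$. Then $Y$ is infinite, and $G_m(F)$ fixes $Y$ and is transitive on $[Y]^d$. So $Y$ is in the model and $[Y]^d$ is monochromatic.
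\end{proof}

Propositions~\ref{hfinite}, \ref{thinholds} and~\ref{ramseyholds} complete the proof of Theorem~\ref{main}. In particular, we have answered~\cite[Questions 5.1 (1)]{bcf}.

\begin{corollary}\label{notthree}
In $\zf$, none of A-finite, C-finite and H-finite provably implies $\HH_3$-finite, and $\HT_3$ does not provably imply $\HT$.
\end{corollary}

\subsection{Towers with prescribed block sizes}

To control the number of colours we restrict the sizes of the blocks. Note that $P_{\{1,2,3\}}(a,k)=\{m,2k,m+2k\}$, where $m=a+k$. For $K\subseteq\mathbb N$, let $\chi(K)$ be the least number of colours in a colouring of $\omega$ with no monochromatic set $\{m,2k,m+2k\}$ such that $k\in K$ and $m\geq k$.

\begin{lemma}\label{sizes}
For every $r\geq2$ there is a set $K\subseteq\mathbb N$ such that $1\in K$, $\chi(K)=r+1$, and for each $s\in K$ there is an $\ell\in\mathbb N$ with $s\ell K\subseteq K$.
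\end{lemma}

\begin{proof}
By Lemma~\ref{arithmetic} and compactness, there is a $T\geq3$ with $\chi(\{1,\ldots,T\})>r$. Let $q=T!$, and for $0\leq t\leq T$ let
\[
K_t=\{iq^j\mid1\leq i\leq t\text{ and }j<\omega\}.
\]
Then $\chi(K_0)=1$ and $\chi(K_T)>r$. We claim that $\chi(K_t)\leq\chi(K_{t-1})+1$. Take a colouring that works for $K_{t-1}$, and recolour the numbers $2tq^j$, $j<\omega$, with one new colour. No set $\{m,2k,m+2k\}$ is monochromatic in the new colour, since a sum of two powers of $q$ is not a power of $q$. If such a set with $k\in K_t$ and $m\geq k$ were monochromatic in an old colour, then $2k$ would not have been recoloured. So $k\in K_{t-1}$, contrary to the choice of the old colouring. This proves the claim.

Hence the least $t$ with $\chi(K_t)>r$ satisfies $\chi(K_t)=r+1$. Take $K=K_t$, and for $s=iq^j$ take $\ell=q/i$.
\end{proof}

Fix such a $K$. We build a tower in which the blocks of each kind have a common size belonging to $K$. The $0$-blocks are the singletons, and they form one kind. Given an $n$-kind $\mathcal B$ with blocks of size $s$, partition it into infinite pieces $\mathcal B_k$, one for each $k\in\mathbb N$ with $sk\in K$. Then partition each $\mathcal B_k$ into $k$-element sets. For each $\mathcal B$ and $k$, the unions of these $k$-element sets form one $(n+1)$-kind. Let $G_n$ consist of the finitary permutations that, for all $j\leq n$, map each $j$-block onto a $j$-block of the same kind.

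By induction on $n$, between any two $n$-blocks of the same kind there is a bijection preserving $j$-blocks and their kinds for all $j\leq n$. This gives (T3), and the other conditions are clear.

\begin{proposition}
The model of this tower satisfies $\HT_3(r)$, and in it $A$ is $\HH_3(r+1)$-finite.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be an $n$-kind with blocks of size $s$, and take $\ell$ with $s\ell K\subseteq K$. The partitions of the pieces $\mathcal C_k$ are fixed by $G_{n+1}$, so $\ell K\subseteq\Sigma(\mathcal C)$. Given $g:\omega\longrightarrow r$, apply $\chi(K)>r$ to the colouring $x\longmapsto g(\ell x)$. We get a $g$-monochromatic set $P_{\{1,2,3\}}(\ell a,\ell k)$ with $k\in K$. By Proposition~\ref{criterion}, $\HT_3(r)$ holds.

Now let $g:\omega\longrightarrow r+1$ witness that $\chi(K)=r+1$, and colour $x\in[A]^{<\omega}$ with $g(|x|)$. Let $Y\subseteq[A]^{<\omega}$ be infinite and fixed by $G_n(F)$, where $F$ is a union of $n$-blocks. Choose $y\in Y$ meeting an $n$-block $b$ disjoint from $F$. It suffices to find $k\in K$ with $k\leq|y|$, and $y',y''\in Y\setminus\{y\}$, such that $y'\bigtriangleup y''$ has $2k$ elements and is disjoint from $y$. For then $\fs_{\{1,2,3\}}(Y)$ has members of sizes $|y|$, $2k$ and $|y|+2k$, and is not monochromatic. Let $\tau,\tau'$ be swaps of $b$ with two different blocks of its kind that are disjoint from $y\cup F$.

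\begin{description}
\item[Case 1] If $b\subseteq y$, take $k=|b|$, $y'=\tau(y)$ and $y''=\tau'(y)$. Then $y'\bigtriangleup y''=\tau[b]\cup\tau'[b]$, as required.
\item[Case 2] Otherwise, let $j$ be least such that some $j$-block $v\subseteq b$ meets both $y$ and $A\setminus y$. Then $1\leq j\leq n$. The $(j-1)$-blocks inside $v$ are all of one kind, and among them there are a $u\subseteq y$ and a $u'$ disjoint from $y$. A swap $\sigma\in G_{j-1}$ of $u$ and $u'$ maps every $i$-block with $i\geq j$ onto itself, so $\sigma\in G_n(F)$. Take $k=|u|$, $y'=\tau(y)$ and $y''=\tau\sigma(y)$. Both $y'$ and $y''$ meet $\tau[b]$, so they differ from $y$, and $y'\bigtriangleup y''=\tau[u\cup u']\subseteq\tau[b]$, as required.\qedhere
\end{description}
\end{proof}

This proves Theorem~\ref{second} (1).

\subsection{Models with a homogeneous set of atoms}

The remaining models use finite supports: the filter is generated by the groups $G(E)$, and $E$ \textbf{supports} $x$ if $G(E)$ fixes $x$. They build on the random hypergraph models of~\cite[Section 4.3]{bcf}. We add a second sort of atoms, called labels, which name the monochromatic sets that we want to have.

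We need Fra\"{\i}ss\'e's theorem in its version for closed substructures (see~\cite{kl}). Let $\mathcal K$ be a class of finite structures in a finite relational language, closed under isomorphisms and substructures. Suppose that some subsets of its members are designated as \textbf{closed}, invariantly under isomorphism, so that:
\begin{itemize}
\item $\varnothing$ and $B$ are closed in $B$, a closed subset of a closed subset is closed, and a set closed in $B$ is closed in every substructure of $B$ that contains it;
\item if $B,C\in\mathcal K$ intersect in a common substructure that is closed in both, then $B\cup C$ can be made into a member of $\mathcal K$, an \textbf{amalgam}, having $B$ and $C$ as closed substructures.
\end{itemize}
Then there is a countable structure $M$, the \textbf{limit} of $\mathcal K$, which is the union of a chain of members of $\mathcal K$, each closed in the next, and which has the following properties. Here a subset of $M$ is called closed if it is a closed subset of a member of the chain; in particular, closed sets are finite.
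\begin{enumerate}
\item[(F1)] If $E$ is a closed substructure both of $M$ and of $B\in\mathcal K$, then $B$ embeds into $M$ over $E$ with closed image.
\item[(F2)] Every isomorphism between closed subsets of $M$ extends to an automorphism of $M$.
\end{enumerate}

\begin{definition}
Fix $n\geq2$. A \textbf{labelled hypergraph} consists of disjoint sets of \textbf{points} and \textbf{labels}, a collection of $(n+1)$-element sets of points called \textbf{edges}, and two disjoint sets of points $\beta(p),\delta(p)$ for each label $p$, subject to the following rule:
\begin{equation}\label{rule}
\text{an edge that is contained in }\beta(p)\cup\delta(p)\text{ and meets }\beta(p)\text{ has at most one point in }\delta(p).
\end{equation}
We regard $\beta$ and $\delta$ as binary relations. A finite subset is closed if it contains $\beta(p)$ for each of its labels $p$.
\end{definition}

Suppose that two finite labelled hypergraphs $B,C$ intersect in a common closed substructure $E$. Their \textbf{free amalgam} is $B\cup C$ with no additional instances of the relations; both $B$ and $C$ are closed in it. To check~\eqref{rule}, consider an edge $e\subseteq\beta(p)\cup\delta(p)$, say with $e\subseteq B$. If $p\in B$, the rule holds because it holds in $B$. Otherwise $\beta(p)\cup\delta(p)\subseteq C$, so both $e$ and $p$ lie in $C$, where the rule also holds.

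Identify $A$ with the limit of the finite labelled hypergraphs and let $G=\aut(A)$. We call the resulting model the \textbf{labelled hypergraph model}. Every set in it has a closed support.

Suppose that $E$ and $E\cup\{a\}$ are closed, with $a\notin E$, and let $O$ be the orbit of $a$ under $G(E)$. Call a tuple of distinct elements $a_1,\ldots,a_j\in O$ \textbf{free} if no edge inside $E\cup\{a_1,\ldots,a_j\}$ contains two of the $a_i$.

\begin{lemma}\label{primitive}
In this situation, $O$ is infinite and $G(E)$ is transitive on the free tuples of each length. Moreover, the only $G(E)$-invariant equivalence relations on $O$ are equality and $O\times O$.
\end{lemma}

\begin{proof}
The members of $O$ are all points or all labels, so only an edge can relate two of them. Hence the coordinatewise map between two free tuples, together with the identity on $E$, is an isomorphism of closed sets. Transitivity follows from (F2).

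Given a closed $E'\supseteq E$, apply (F1) to the free amalgam over $E$ of $E'$ and a copy of $E\cup\{a\}$. By (F2), this yields a member of $O\setminus E'$, and it forms a free pair with every member of $O\cap E'$. So $O$ is infinite, and any two members of $O$ form free pairs with a common third one.

Let $\sim$ be an invariant equivalence relation with $b\sim b'$ for some $b\neq b'$. Apply (F1) to the free amalgam of two copies of $E\cup\{b,b'\}$ over $E\cup\{b\}$. We get $b''\in O$ such that $(b',b'')$ is free and $(b,b'')$ is in the $G(E)$-orbit of $(b,b')$. Then $b'\sim b\sim b''$. Therefore all free pairs are equivalent, and by the previous paragraph so are all pairs.
\end{proof}

\begin{proposition}
The labelled hypergraph model satisfies $\RT^n$ but not $\RT^{n+1}$.
\end{proposition}

\begin{proof}
Let $Z$ be infinite, let $c:[Z]^n\longrightarrow2$, and let $F$ be a closed support for both. If $F$ supports every member of $Z$, then $Z$ is well-orderable in the model and we use Ramsey's theorem on $\omega$. Otherwise take $z\in Z$ not supported by $F$, and a closed support $F'\supseteq F$ for $z$. Add the members of $F'\setminus F$ to $F$ one at a time, points first, so that all intermediate sets are closed. We find closed sets $E\supseteq F$ and $E\cup\{a\}$ such that the second supports $z$ and the first does not.

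Let $O$ be the $G(E)$-orbit of $a$. The formula $f(\pi(a))=\pi(z)$, for $\pi\in G(E)$, defines a nonconstant function $f:O\longrightarrow Z$ supported by $E$. The relation $f(b)=f(b')$ is invariant, so $f$ is injective by Lemma~\ref{primitive}. It now suffices to find an infinite $U\subseteq O$ in the model in which all $n$-tuples of distinct elements are free. Indeed, any two members of $[f[U]]^n$ will then lie in the same $G(E)$-orbit, and so have the same colour.

If $a$ is a label, take $U=O$. If $a$ is a point, extend the structure $E\cup\{a\}$ by a new label $p$, letting $\beta(p)$ be the set of points of $E$ and $\delta(p)=\{a\}$. This respects~\eqref{rule}. So by (F1) there is a label $p\in A\setminus E$ with this $\beta(p)$ and with $a\in\delta(p)$. Let $U$ be the orbit of $a$ under $G(E\cup\{p\})$. It belongs to the model and is contained in $O\cap\delta(p)$. It is infinite by Lemma~\ref{primitive}, applied to the closed set $E\cup\{p\}$. If $a_1,\ldots,a_n\in U$, then an edge inside $E\cup\{a_1,\ldots,a_n\}$ is contained in $\beta(p)\cup\delta(p)$. Having $n+1$ points, it meets $\beta(p)$, so by~\eqref{rule} it contains at most one $a_i$. This proves $\RT^n$.

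To refute $\RT^{n+1}$, colour the $(n+1)$-element sets of points according to whether they are edges. Let $Y$ be an infinite set of points with closed support $E$, and take $a\in Y\setminus E$. Form the free amalgam of $n+1$ copies of $E\cup\{a\}$ over $E$. The copies of $a$ do not form an edge in it. Declaring them to be an edge gives a second labelled hypergraph, since the new edge meets no $\beta(p)$. Embed both structures into $A$ over $E$, using (F1). By (F2), all the copies of $a$ land in the $G(E)$-orbit of $a$, and hence in $Y$. So $[Y]^{n+1}$ receives both colours.
\end{proof}

This proves Theorem~\ref{second} (2). The next proposition gives parts (3) and (4).

\begin{proposition}
For all $n,r\geq2$ there is a permutation model with a set $X$ that is $\RR^n(r)$-infinite and $\RR^n(r+1)$-finite. If $n=2$, then $X$ is also $\HH_2(r)$-infinite and $\HH_2(r+1)$-finite.
\end{proposition}

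\begin{proof}
Consider finite structures made of points and labels, with a colouring $\gamma$ of the $n$-element sets of points in $r+1$ colours. Each label $p$ carries a two-element set of colours, its palette, and a set of points $\delta(p)$. We require that $\gamma$ map $[\delta(p)]^n$ into the palette of $p$. A finite subset is closed if it contains $\delta(p)\cap\delta(p')$ for any two distinct labels $p,p'$ in it. Adding points to a closed set keeps it closed.

To amalgamate $B$ and $C$ over $E$, take the union of the two structures. It remains to colour the $n$-element sets of points that meet both $B\setminus E$ and $C\setminus E$. Such a set can lie in $\delta(p)$ only if $p\in E$, and since $E$ is closed this happens for at most one $p$. We may use either colour in the palette of that $p$, or any colour if there is no such $p$. A point of $C\setminus E$ lies in $\delta(p)$ for at most one label $p\in B$, so $B$ is closed in the result, and likewise $C$.

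Let $A$ be the disjoint union of copies $M_i$, $i<\omega$, of the limit, and let $G=\prod_i\aut(M_i)$. Let $X$ be the set of all points. Extend $\gamma$ to $[X]^{<\omega}$ by giving it the value $0$ wherever it is undefined. Call a finite subset of $A$ closed if its intersection with each $M_i$ is closed.

Let $c:[X]^n\longrightarrow r$ be in the model, and choose $M_i$ disjoint from a support of $c$. By (F2), $c(x)$ depends only on $\gamma(x)$ when $x\subseteq M_i$. Two of the $r+1$ values of $\gamma$ must give the same value of $c$. By (F1) there is a label $p\in M_i$ with these two values as its palette, and $\delta(p)$ is infinite. The set $\delta(p)$ is supported by $\{p\}$, and $c$ is constant on $[\delta(p)]^n$. So $X$ is $\RR^n(r)$-infinite, and hence $\HH_2(r)$-infinite if $n=2$.

We claim that if $E$ is closed and $a\in X\setminus E$, then $\gamma$ is not constant on $[O]^n$, where $O$ is the $G(E)$-orbit of $a$. We may work inside the copy $M_i$ containing $a$. Amalgamate $n$ copies of $E\cup\{a\}$ over $E$. At the last step, at least two colours are available for the set of the $n$ copies of $a$. By (F1) and (F2), both occur in $[O]^n$. This proves the claim.

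Every infinite subset of $X$ in the model contains such an orbit, so $X$ is $\RR^n(r+1)$-finite. Finally, let $n=2$ and let $Y\subseteq[X]^{<\omega}$ be infinite with closed support $F$. Choose $y\in Y$ and $a\in y\setminus F$, and apply the claim to $E=F\cup(y\setminus\{a\})$. For every $b\in O$ we have $(y\setminus\{a\})\cup\{b\}\in Y$. Hence $[O]^2\subseteq\fs_{\{2\}}(Y)$, and $\gamma$ witnesses that $X$ is $\HH_2(r+1)$-finite.
\end{proof}

One more example is needed for Figure~\ref{fig}. The argument is a variation on~\cite[Proposition 4.20]{bcf}.

\begin{proposition}\label{einfinite}
Let $A$ carry the structure of the Rado graph and let $G$ be its automorphism group. In the resulting model, the set $X$ of finite injective sequences of atoms is E-infinite and $\HH_2$-finite.
\end{proposition}

\begin{proof}
Deleting the last term maps the set of nonempty sequences onto $X$, so $X$ is E-infinite. For $x\in[X]^{<\omega}$, let $V(x)$ be the set of atoms occurring in members of $x$, and colour $x$ by the parity of the number of edges within $V(x)$.

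Let $Y\subseteq[X]^{<\omega}$ be infinite with support $F$. There are only finitely many injective sequences from $F$, so we can choose $y\in Y$ and $a\in V(y)\setminus F$. Put $E=(F\cup V(y))\setminus\{a\}$. Take $b_0,b_1\notin E\cup\{a\}$ with the same neighbours in $E$ as $a$, exactly one of them adjacent to $a$. By ultrahomogeneity there are $\pi_i\in G(E)$ with $\pi_i(a)=b_i$, and then $\pi_i(y)\in Y\setminus\{y\}$. Let $x$ consist of the members of $y$ in which $a$ occurs. Then $V(y\bigtriangleup\pi_i(y))=V(x)\cup\{b_i\}$. The numbers of edges in these two sets differ by one, so $\fs_{\{2\}}(Y)$ is not monochromatic.
\end{proof}

\begin{corollary}
An implication between two of the notions in Figure~\ref{fig} is provable in $\zf$ if and only if it follows from the arrows shown.
\end{corollary}

\begin{proof}
For finiteness and A-, B-, C-, D- and E-finiteness this is classical; see~\cite[Section 1]{hht}. By transitivity, every other missing implication is excluded by one of the following facts, where $n\geq2$ is arbitrary.
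\begin{enumerate}
\item A-finite does not imply $\HH_3$-finite (Corollary~\ref{notthree}).
\item $\HH_2$-finite implies neither E-finite (Proposition~\ref{einfinite}) nor B-finite~\cite[Section 4.3]{bcf}.
\item Neither A-finite nor $\HH_3$-finite implies $\RR^n$-finite~\cite[Corollary 4.3]{bcf}.
\item None of B-finite, E-finite and $\RR^n$-finite implies H-finite~\cite[Corollary 4.5]{bcf}.
\item $\RR^{n+1}$-finite does not imply $\RR^n$-finite~\cite[Section 4.3]{bcf}.\qedhere
\end{enumerate}
\end{proof}

\section{Open questions}\label{sec:questions}

Our results do not decide the following.

\begin{question}\hfill
\begin{enumerate}
\item Does $\HT_2(r)$ imply $\HT_2(r+1)$? Theorem~\ref{second} (4) separates only the finiteness classes.
\item Is every $\HH_3(r)$-infinite set $\HH_2(r+1)$-infinite?
\item Is $\HT_3+\neg\HT$ consistent with the Boolean Prime Ideal theorem?
\end{enumerate}
\end{question}

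\end{document}
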